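\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.00in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}
\newcommand{\COST}{\mathrm{COST}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rr}{\textcircled{r}}

\title{A Short Proof for Fully Dynamic Consistent $k$-Center Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{consistent $k$-center clustering}, an algorithm must keep $k$ approximately optimal centers for a changing point set while replacing few of them at each step. Łącki \rr\ Haeupler \rr\ Grunau \rr\ Rozhoň \rr\ Jayaram [SODA '24] gave a deterministic $24$-approximation that swaps at most one center per insertion and at most two per deletion. Forster and Skarlatos [SODA '25] reduced the number of swaps to one for both kinds of update, with approximation ratio $50$.

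We give a short, self-contained proof of the first theorem, and improve its ratio from $24$ to $16$. The algorithm keeps a single chain of nested, separated sets, and one short loop handles both insertions and deletions.
\end{abstract}

\section{Introduction}

The $k$-center problem is one of the basic formulations of clustering. Given a finite set $P$ in a metric space, it asks for at most $k$ centers that minimize the largest distance from a point of $P$ to its nearest center. For a fixed input, greedy algorithms give a $2$-approximation \cite{Gon85,HS86}, and a better ratio is NP-hard to achieve \cite{HN79}.

When $P$ changes over time, one would also like the solution to be stable. Lattanzi and Vassilvitskii \cite{LV17} introduced \emph{consistent} clustering, in which the quantity to be minimized is the \emph{recourse}, the number of centers swapped after an update.\footnote{An update that turns the set of centers $C$ into $C'$ has recourse at most $m$ if $|C\triangle C'|\le 2m$.} Their work, and that of Fichtenberger, Lattanzi, Norouzi-Fard, and Svensson \cite{FLNS21}, concerns insertions only.

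The \emph{fully dynamic} setting also allows deletions. Here Łącki \rr\ Haeupler \rr\ Grunau \rr\ Rozhoň \rr\ Jayaram \cite{LHGRJ24} were the first to obtain constant worst-case recourse. Their deterministic algorithm is a $24$-approximation with recourse $1$ for insertions and $2$ for deletions. It maintains two rank functions, coupled by a forest that is decomposed into paths in two ways. Most of their proof checks that five procedures preserve this structure.

Forster and Skarlatos \cite{FS25} later obtained the optimal recourse $1$ for every update, with ratio $50$, by a more direct method. They classify clusters as regular, extended, or zombie, raise and lower a global radius, and shift centers along chains of zombie clusters. Grilnberger and Skarlatos \cite{GS26} modified that algorithm to run in near-linear time per update. Randomization allows a simpler route: Bhattacharya, Costa, Farokhnejad, Lattanzi, and Parotsidis \cite{BCFLP25} get an $8$-approximation from nested maximal independent sets. Their recourse bound, however, holds in expectation and against an oblivious adversary. This leaves the following question.

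\vspace{0.5em}
\begin{mdframed}
\begin{center}
\emph{Does a single chain of nested sets suffice for deterministic, worst-case constant recourse?}
\end{center}
\end{mdframed}

We show that it does. The result is the main theorem of \cite{LHGRJ24} with a smaller constant.

\begin{theorem}\label{thm:main}
A $16$-approximate $k$-center solution can be maintained deterministically under insertions and deletions, with recourse at most $1$ for every insertion and at most $2$ for every deletion.
\end{theorem}

Several ingredients are borrowed. Hierarchies of nested nets are standard \cite{GGN04,KL04}. From \cite{LHGRJ24} we take the rule of outputting the $k$ points of highest rank, the idea of bounding the recourse one level at a time, and the observation that the points affected by a deletion lie close together and can share a representative. Freezing a cluster and replacing its deleted center from within is the idea behind the zombie clusters of \cite{FS25} and the lazy updates of \cite{BCLP23}.

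What is new is the invariant. A point is responsible both for the ball around it and for one frozen set, and the representatives at one scale are themselves the input to the next. This removes the need for a second rank function, a forest, cluster types, or a search along chains. The proof uses no result from the papers above.

\paragraph{Roadmap}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:formal} gives the complete proof.

\section{Technical Overview}\label{sec:overview}

We first recall why the obvious algorithm fails, and then describe the one change that repairs it.

\subsection{Basic algorithm}

Keep sets $P=L_0\supseteq L_1\supseteq L_2\supseteq\cdots$, where $L_i$ is a maximal subset of $L_{i-1}$ with pairwise distances at least $2^i$. The $k$ points that reach the highest levels form a constant approximation. But a point $q\in L_i$ may be the only point of $L_i$ near many points of $L_{i-1}$ that are far from each other. If $q$ is deleted, maximality forces all of them into $L_i$ at once.

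\subsection{Bags and our algorithm}

The points abandoned by $q$ form a set $S$ of diameter less than $2^{i+1}$, so any one of them can serve all the others. We promote just one point $p\in S$ that is far from $L_i$, if there is one, and store $S$ as the \emph{bag} of $p$. A point now counts as covered if it is near $L_i$ or lies in the bag of a point of $L_i$.

When $p$ is deleted in its turn, it abandons two sets: the ball around it and its bag. We treat each in the same way, so at most two points are promoted. We never merge the two sets, so bags do not grow.

One might fear that promotions accumulate from level to level, since each point that enters $L_i$ must be covered at level $i+1$. They do not. Both abandoned sets contain the deleted point, so every promoted point is at distance less than $2^{i+1}$ from it. Such points lie in the ball around the deleted point that level $i+1$ treats anyway.

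\section{Formal proof}\label{sec:formal}

The precise form of Theorem~\ref{thm:main} is as follows. With $24$ in place of $16$, it is Theorem~3.1 of \cite{LHGRJ24}.

\begin{theorem}\label{thm:technical}
Fix a metric space $(\mathcal X,d)$ and positive integers $k$ and $\Delta$. Let $P_1,\dots,P_n$ be finite subsets of $\mathcal X$ with $|P_t\triangle P_{t+1}|=1$ for all $t<n$, and suppose that distinct points of any one $P_t$ have distance in $[1,\Delta]$. Then there are sets $C_t\subseteq P_t$ of size at most $k$, with $C_t$ depending only on $P_1,\dots,P_t$, $(\mathcal X,d)$, $k$, and $\Delta$, such that
\[
\max_{p\in P_t}d(p,C_t)\le 16\cdot\min_{C\subseteq\mathcal X,\ |C|\le k}\ \max_{p\in P_t}d(p,C).
\]
Furthermore, $|C_t\triangle C_{t+1}|\le 2$ if $P_{t+1}$ arises by an insertion, and $|C_t\triangle C_{t+1}|\le 4$ if it arises by a deletion.
\end{theorem}

As in \cite{LHGRJ24}, the data structure does not depend on $k$, so it serves all values of $k$ at once. We do not recover the recourse $1$ for deletions that \cite{FS25} achieves with its larger ratio.

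Section~\ref{sec:notation} fixes notation. Section~\ref{sec:invariants} states the invariants and derives the approximation ratio. Section~\ref{sec:algorithm} shows how to maintain them, and Section~\ref{sec:finish} bounds the recourse.

\subsection{Basic notation}\label{sec:notation}

Write $d(p,C)=\min_{c\in C}d(p,c)$, with $d(p,\emptyset)=\infty$. Let $\COST(P,C)=\max_{p\in P}d(p,C)$, which is $0$ if $P=\emptyset$, and let $\OPT_k(P)$ be the optimal cost over all sets of at most $k$ centers in $\mathcal X$. Let $h$ be the least integer with $2^h>\Delta$. Throughout, $P$ and $P'$ are finite sets whose distinct points have distance in $[1,\Delta]$. Any choice left open below is resolved by a fixed linear order on $\mathcal X$.

\subsection{Basic definitions and invariants}\label{sec:invariants}

\begin{definition}[Valid Hierarchy]\label{def:valid}
A \emph{valid hierarchy} for $P$ consists of \emph{levels} $P=L_0\supseteq L_1\supseteq\dots\supseteq L_h$ and a finite \emph{bag} $B_i(c)\subseteq\mathcal X$ for each $i\in\{1,\dots,h\}$ and $c\in L_i$. The following must hold for every $i\in\{1,\dots,h\}$.
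\begin{enumerate}
\item \emph{Separation:} Distinct points of $L_i$ have distance at least $2^i$.
\item \emph{Small bags:} Each bag $B_i(c)$ contains $c$ and has diameter less than $2^{i+1}$.
\item \emph{Coverage:} Each $x\in L_{i-1}$ is \emph{covered} by some $c\in L_i$, meaning that $d(x,c)<2^i$ or $x\in B_i(c)$.
\end{enumerate}
\end{definition}

Bags may overlap and may contain points that have been deleted. Separation also holds for $i=0$, by our assumption on $P$.

\begin{definition}[Rank and Top Set]
The \emph{rank} of $p\in P$ is $\xi(p)=\max\{i: p\in L_i\}$. For $p\notin P$ we put $\xi(p)=-\infty$. A \emph{top set} is a set $C\subseteq P$ of size $\min(k,|P|)$ such that $\xi(c)\ge\xi(p)$ whenever $c\in C$ and $p\notin C$.
\end{definition}

\begin{lemma}[Approximation Lemma]\label{lem:approx}
Every top set $C$ of a valid hierarchy for $P$ satisfies $\COST(P,C)\le16\cdot\OPT_k(P)$.
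\end{lemma}

\begin{proof}
If $|P|\le k$, then $C=P$ and the cost is $0$. Otherwise let $i\ge1$ be the least index with $|L_i|\le k$. It exists because separation and $2^h>\Delta$ give $|L_h|\le1$. Since $L_i$ consists of the points of rank at least $i$ and $C$ is a top set of size $k$, we have $L_i\subseteq C$.

By coverage and small bags, every point of $L_{j-1}$ is at distance less than $2^{j+1}$ from $L_j$. Applying this for $j=1,\dots,i$ gives
\[
\COST(P,C)\le\COST(P,L_i)<\sum_{j=1}^{i}2^{j+1}<2^{i+2}.
\]
On the other hand, $L_{i-1}$ has more than $k$ points with pairwise distances at least $2^{i-1}$. For any choice of at most $k$ centers in $\mathcal X$, two of these points share a nearest center. Hence $\OPT_k(P)\ge2^{i-2}$, and the ratio is at most $16$.
\end{proof}

\subsection{Algorithm}\label{sec:algorithm}

Algorithm~\ref{alg:update} handles both kinds of update. It modifies the hierarchy in place, from the bottom level to the top.

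\begin{algorithm}[ht]
\caption{Update Operation}\label{alg:update}
\textbf{Input:} a valid hierarchy for $P$, and a point $q$ to insert (if $q\notin P$) or delete (if $q\in P$).\\
\textbf{Output:} a valid hierarchy for $P'=P\triangle\{q\}$.
\begin{algorithmic}[1]
\State $L_0\gets L_0\triangle\{q\}$
\For{$i=1,\dots,h$}
  \State $\mathcal S_i\gets$ the list whose only member is the set $\{q\}\cup\{x\in L_{i-1}: d(x,q)<2^i\}$\label{line:ball}
  \If{$q\in L_i$} \Comment{possible only for a deletion}
    \State remove $q$ from $L_i$ and append $B_i(q)$ to $\mathcal S_i$\label{line:bag}
  \EndIf
  \For{each $S$ in $\mathcal S_i$}
    \If{some $p\in S\cap L_{i-1}$ has $d(p,L_i)\ge2^i$}\label{line:test}
      \State add one such $p$ to $L_i$ and set $B_i(p)\gets S$\label{line:add}
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

From now on, $L_i$, $B_i$, and $\xi$ refer to the state before an update, and primed symbols to the state after it. Let $m=1$ if the update is an insertion and $m=2$ if it is a deletion.

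\begin{lemma}[Update Lemma]\label{lem:update}
Algorithm~\ref{alg:update} produces a valid hierarchy for $P'$. Moreover, for every $i\in\{0,\dots,h\}$:
\begin{enumerate}
\item[(a)] $L_i\setminus\{q\}\subseteq L_i'$;
\item[(b)] $|L_i'\setminus L_i|\le m$;
\item[(c)] $d(p,q)<2^{i+1}$ for every $p\in L_i'\setminus L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (a)--(c) are clear for $i=0$. For $i\ge1$, the list $\mathcal S_i$ has at most $m$ members. Each of them contains $q$ and has diameter less than $2^{i+1}$: this holds by the triangle inequality for the set in line~\ref{line:ball}, and by small bags for the set in line~\ref{line:bag}. Level $i$ loses no point other than $q$ and gains at most one point from each member of $\mathcal S_i$. This proves (a)--(c).

The new levels are nested, because $L_i\setminus\{q\}\subseteq L_{i-1}'$ by (a) and the added points are taken from $L_{i-1}'$. The test in line~\ref{line:test} preserves separation. Each new bag is a member of $\mathcal S_i$ that contains its owner, and the points of $L_i\setminus\{q\}$ keep their bags. So all bags are small.

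It remains to check coverage. Let $x\in L_{i-1}'$.

\textbf{Case 1: $x$ lies in some $S$ in $\mathcal S_i$.} When $S$ is processed, either a point is added with bag $S$, or the test fails and $x$ is already at distance less than $2^i$ from a point of level $i$. Either way $x$ is covered. It stays covered, since from then on level $i$ only gains points.

\textbf{Case 2: $x$ lies in no member of $\mathcal S_i$.} Then $d(x,q)\ge2^i$ by line~\ref{line:ball}, so (c) for level $i-1$ gives $x\in L_{i-1}$. Thus some $c\in L_i$ covered $x$ before the update. We cannot have $c=q$, since $d(x,q)\ge2^i$ and $B_i(q)$ would be a member of $\mathcal S_i$. So $c$ keeps its place and its bag, and it still covers $x$.
\end{proof}

\subsection{Finishing the proof of the main theorem}\label{sec:finish}

Let $C$ be the top set used before an update. To choose the next one, sort $P'$ by decreasing rank $\xi'$, placing members of $C$ first among points of equal rank. Let $C'$ consist of the first $\min(k,|P'|)$ points. This is a top set of the new hierarchy.

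\begin{lemma}[Recourse Lemma]\label{lem:recourse}
We have $|C\triangle C'|\le2m$.
\end{lemma}

\begin{proof}
Suppose first that some $y\in C\setminus C'$ lies in $P'$. Then $y\ne q$, and every $x\in C'\setminus C$ satisfies
\[
\xi'(x)>\xi'(y)\ge\xi(y)\ge\xi(x).
\]
The three inequalities follow, in order, from the tie-breaking rule, from Lemma~\ref{lem:update}(a), and from the fact that $C$ was a top set. Hence all such $x$ lie in $L_j'\setminus L_j$ for the single index $j=\xi(y)+1$, and Lemma~\ref{lem:update}(b) gives $|C'\setminus C|\le m$. Since $C'\ne P'$, we have $|C'|=k\ge|C|$, so $|C\setminus C'|\le m$ as well.

Otherwise $C\setminus C'\subseteq P\setminus P'$. For an insertion, $C\subseteq C'$ and $|C'|\le|C|+1$. For a deletion, $|C\setminus C'|\le1$ and $|C'|\le|C|$. In both cases $|C\triangle C'|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Start with the empty hierarchy, which is valid for $\emptyset$, and insert the points of $P_1$ one at a time. Let $C_1$ be a top set. For each later update, run Algorithm~\ref{alg:update} and choose $C_{t+1}$ from $C_t$ by the rule above. These steps are deterministic and use only the updates seen so far. The hierarchy stays valid by Lemma~\ref{lem:update}, so Lemma~\ref{lem:approx} gives the approximation ratio and Lemma~\ref{lem:recourse} gives the recourse.
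\end{proof}

We close with two remarks that the proof does not need.

\paragraph{Running time}
Suppose that $|P|\le N$ at all times, so that every bag has at most $N$ points. For each $i\ge1$ and $x\in L_{i-1}$, store the number of points of $L_i$ at distance less than $2^i$ from $x$. Each level changes by $O(1)$ points per update, so maintaining these counters and running Algorithm~\ref{alg:update} takes $O(Nh)$ distance evaluations and set operations in the worst case. Only distances within $P\cup\{q\}$ are evaluated.

\paragraph{Unknown distance range}
The bounds $1$ and $\Delta$ need not be known. Index the levels by integers $\ell,\dots,h$, where $L_\ell=P$ and all distances in $P$ lie in $[2^\ell,2^h)$. Before an insertion that would violate this, add copies of the bottom level below it and copies of the top level above it, with $\{c\}$ as every new bag. The hierarchy stays valid and the order of the points by rank is unchanged, so the same proof applies.

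\end{document}
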